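# Divergence of Residual Balancing in ADMM and the Logarithmic Limit of Penalty Adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Residual balancing is the standard rule for tuning the penalty of the alternating direction method of multipliers (ADMM). Its convergence is known when the adaptation is stopped or made summable, and has been an open question otherwise. Using the spiral trajectory of ADMM, we show that for every choice of its parameters the rule diverges exponentially on the problem of intersecting two lines. We then determine how much adaptation ADMM tolerates. If the variation of the log-penalty over the first $k$ iterations is at most $\log k+O(1)$, the residuals vanish on every convex problem with a saddle point, and the iterates converge when the saddle point is unique or the problem is piecewise linear-quadratic. With $(1+\varepsilon)\log k$, convergence can fail on a problem in $\mathbb R^4$ with a unique saddle point.

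## 1 Introduction

We study the linearly constrained problem
$$
\min_{x\in\mathbb R^n,\;y\in\mathbb R^m}\ R(x)+J(y)\quad\text{subject to}\quad Ax+By=b \tag{P}
$$
under three assumptions.

- **(A.1)** $R$ and $J$ are proper, convex and lower semicontinuous.
- **(A.2)** $A$ and $B$ are injective.
- **(A.3)** The set $\mathcal S$ of saddle points of $R(x)+J(y)+\langle\psi,Ax+By-b\rangle$ is nonempty.

With penalties $\gamma_k>0$, ADMM reads
$$
\begin{aligned}
x_k&=\operatorname{argmin}_x\ R(x)+\tfrac{\gamma_k}{2}\|Ax+By_{k-1}-b+\psi_{k-1}/\gamma_k\|^2,\\
y_k&=\operatorname{argmin}_y\ J(y)+\tfrac{\gamma_k}{2}\|Ax_k+By-b+\psi_{k-1}/\gamma_k\|^2,\\
\psi_k&=\psi_{k-1}+\gamma_k(Ax_k+By_k-b).
\end{aligned}\tag{1}
$$
Its primal and dual residuals are
$$
r_k=Ax_k+By_k-b,\qquad s_k=\gamma_kA^TB(y_k-y_{k-1}).
$$

Every constant penalty gives convergence, but the speed depends strongly on its value. The *residual balancing* rule of He, Yang and Wang [6] therefore sets
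$$
\gamma_{k+1}=\begin{cases}\min\{\tau_k\gamma_k,\gamma_{\max}\}&\text{if }\|r_k\|>\mu\|s_k\|,\\ \max\{\gamma_k/\tau_k,\gamma_{\min}\}&\text{if }\|s_k\|>\mu\|r_k\|,\\ \gamma_k&\text{otherwise,}\end{cases}\tag{2}
$$
where $\mu>1$, $\tau_k\ge1$ and $0\le\gamma_{\min}<\gamma_{\max}\le\infty$. Convergence is proved in [6] when $\sum_k(\tau_k-1)<\infty$.

The version popularised by Boyd et al. [3, §3.4.1] has $\mu=10$, $\tau_k\equiv2$ and no bounds. They note that convergence is difficult to prove in this case, and observe that it holds if the penalty is eventually frozen. This leaves two questions. Does residual balancing converge if it is never switched off? If not, how much adaptation may a safeguard allow?

### 1.1 Contributions

We measure adaptation by
$$
\mathrm{Var}_k=\sum_{j=2}^k|\log(\gamma_j/\gamma_{j-1})|.
$$
The classical condition is that $\mathrm{Var}_k$ stays bounded. We prove three results.

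- **Residual balancing diverges.** For every $\mu>1$, every constant factor $\tau>1$ and every range $\gamma_{\min}<\gamma_{\max}$, rule (2) diverges exponentially on two lines in the plane (Theorem 3.2). With a bounded range it also diverges, on another problem, for $\tau_k=1+C/k$ with $C$ large (Proposition 3.4).
- **Logarithmic variation is safe.** For penalties bounded away from $0$ and $\infty$, the condition $\mathrm{Var}_k\le\log k+O(1)$ suffices for the residuals to vanish, whatever rule is used. It gives convergence of the iterates if the saddle point is unique, and linear convergence for piecewise linear-quadratic problems (Theorem 4.1). The penalty may double or halve infinitely often, and rule (2) with $\tau_k=1+1/k$ is covered.
- **The coefficient of $\log k$ is optimal.** Any larger coefficient fails in $\mathbb R^4$. In Hilbert space, any unbounded excess over $\log k$ fails (Theorem 4.3).

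### 1.2 Related works

Our starting point is the work of Poon and Liang [10]. They show that ADMM on locally polyhedral problems eventually follows a spiral with eigenvalues $\cos(\alpha)e^{\pm i\alpha}$, and use this shape to explain why inertia fails. The spectral description for two subspaces goes back to [2]. We apply their viewpoint to the penalty, which they keep fixed. A slow spiral loses little per turn, so changes of the penalty that are in phase with the rotation can reverse its decay.

That switching between two stable spirals can be unstable is a textbook fact about switched systems [8]. The quadrant policy in Lemma A.3 comes from there. What is new here is that residual balancing produces such resonant switching by itself.

General convergence results for varying penalties assume bounded variation. This is so for residual balancing [6], spectral penalties [17], non-stationary Douglas–Rachford splitting [9] and relocated fixed-point iterations [1]. Tang and Toh [15] analyse an adaptive penalty when one function is strongly convex. Wohlberg [16] shows that (2) is not invariant under scaling, and proposes relative residuals and adaptive factors. Zaupa and Johansson [18] observe divergence of a different rule in experiments. We know of no published proof that (2) can diverge on a convex problem.

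The proof of Theorem 4.1 combines variable-metric Fejér monotonicity [4] with the monotonicity of the residual, which is known for a constant penalty [5, 7].

**Notations.** We write $\iota_C$ for the indicator function of $C$, and $t_+=\max\{t,0\}$. For a convex-concave function $K(\xi,\lambda)$, $\partial_\xi K$ is the subdifferential and $\partial_\lambda K$ is the superdifferential. For $z=(\xi,\lambda)$ we put
$$
E(\gamma,z)=\gamma\|\xi\|^2+\|\lambda\|^2/\gamma .
$$
Quadrants of the plane are half-open, with polar angle in $[j\pi/2,(j+1)\pi/2)$.

**Organization.** Section 2 describes the trajectory under a varying penalty. Section 3 shows the failure of residual balancing. Section 4 presents the safeguard and its sharpness, and Section 5 discusses variants and limitations. The longer proofs are in the appendix.

## 2 Trajectory of ADMM under a varying penalty

### 2.1 Problems generated by saddle functions

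Let $K:\mathbb R^d\times\mathbb R^d\to\mathbb R$ be convex-concave. We denote by $(\mathrm P_K)$ the instance of (P) in $\mathbb R^{2d}$ given by
$$
R(\xi,\nu)=\sup_\lambda\{K(\xi,\lambda)-\langle\lambda,\nu\rangle\},\qquad J=\iota_{\mathbb R^d\times\{0\}},\qquad A=-B=\mathrm{Id},\qquad b=0 .
$$
The next lemma is a form of the classical link between splitting and partial inverses [14].

**Lemma 2.1.** *Apply (1) to $(\mathrm P_K)$ from $y_0=(\xi_0,0)$ and $\psi_0=(0,\lambda_0)$. Then $y_k=(\xi_k,0)$ and $\psi_k=(0,\lambda_k)$, where $z_k=(\xi_k,\lambda_k)$ satisfies*
$$
\gamma_k(\xi_{k-1}-\xi_k)\in\partial_\xi K(z_k),\qquad (\lambda_k-\lambda_{k-1})/\gamma_k\in\partial_\lambda K(z_k).\tag{3}
$$
*These two vectors have norms $\|s_k\|$ and $\|r_k\|$ respectively. The set $\mathcal S$ consists of the points $((\xi,0),(\xi,0),(0,\lambda))$ for which $(\xi,\lambda)$ is a saddle point of $K$.*

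### 2.2 The spiral of two lines

Take $d=1$ and $K=\theta\xi\lambda$ with $\theta=\tan\alpha>0$. Then $(\mathrm P_K)$ asks for the intersection of the lines $\nu=\theta\xi$ and $\nu=0$. Iteration (3) becomes
$$
\xi_k=\xi_{k-1}-\theta\lambda_k/\gamma_k,\qquad\lambda_k=\lambda_{k-1}+\theta\gamma_k\xi_k,\tag{4}
$$
and $\|r_k\|=\theta|\xi_k|$, $\|s_k\|=\theta|\lambda_k|$.

In the complex coordinate $\zeta(\gamma,z)=\sqrt\gamma\,\xi+i\lambda/\sqrt\gamma$, this reads
$$
\zeta(\gamma_k,z_k)=(1-i\theta)^{-1}\zeta(\gamma_k,z_{k-1})=\cos(\alpha)e^{i\alpha}\,\zeta(\gamma_k,z_{k-1}).\tag{5}
$$
This is the spiral of [10], in coordinates that depend on the penalty. To compare different penalties, define
$$
H(\gamma,z)=\omega(\gamma)\xi^2+(1-\omega(\gamma))\lambda^2,\qquad\omega(\gamma)=\frac{\gamma^2}{1+\gamma^2}.
$$
For fixed $\gamma$, $H$ is proportional to $|\zeta|^2$. Hence a step of (4) divides $H(\gamma_k,\cdot)$ by $1+\theta^2$. A balancing update, on the other hand, always increases $H$.

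**Lemma 2.2.** *Let $\mu>1$. Suppose that either $\gamma'\ge\gamma$ and $|\xi|>\mu|\lambda|$, or $\gamma'\le\gamma$ and $|\lambda|>\mu|\xi|$. Then*
$$
\log H(\gamma',z)\ge\log H(\gamma,z)+\tfrac12(1-\mu^{-2})\,|\omega(\gamma')-\omega(\gamma)|.
$$

*Proof.* We have $H(\gamma',z)-H(\gamma,z)=(\omega(\gamma')-\omega(\gamma))(\xi^2-\lambda^2)\ge0$. Also
$$
|\xi^2-\lambda^2|\ge(1-\mu^{-2})\max\{\xi^2,\lambda^2\}\ge(1-\mu^{-2})H(\gamma,z).
$$
Now use $\log(1+t)\ge t/2$ on $[0,1]$. ∎

## 3 The failure of residual balancing

### 3.1 Non-vanishing factors

We treat a class of rules that contains (2) with constant factors. It also allows different factors for increase and decrease, the adaptive factors of [16], and updates at every $T$-th iteration only.

**Definition 3.1.** Fix $1<\mu\le\bar\mu$, $1<\tau\le\bar\tau$, an integer $T\ge1$, and $0\le\gamma_{\min}<\gamma_{\max}\le\infty$. A run of (1) is *balancing* if $\gamma_k\in[\gamma_{\min},\gamma_{\max}]$, $\gamma_{k+1}/\gamma_k\in[1/\bar\tau,\bar\tau]$, and the following hold.

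- **Direction.** The penalty increases after step $k$ only if $\|r_k\|>\mu\|s_k\|$. It decreases only if $\|s_k\|>\mu\|r_k\|$.
- **Response.** Let $k$ be a multiple of $T$. If $\|r_k\|>\bar\mu\|s_k\|$, then $\gamma_{k+1}\ge\min\{\tau\gamma_k,\gamma_{\max}\}$. If $\|s_k\|>\bar\mu\|r_k\|$, then $\gamma_{k+1}\le\max\{\gamma_k/\tau,\gamma_{\min}\}$.

**Theorem 3.2.** *For every choice of the constants in Definition 3.1 there are $\bar\theta,c>0$ with the following property. If $0<\theta\le\bar\theta$, then every balancing run of (4) with $z_0\ne0$ satisfies*
$$
\liminf_{k\to\infty}\tfrac1k\log\|z_k\|\ge c\theta .
$$
*In particular, $\|(y_k,\psi_k)\|$ and $\|(r_k,s_k)\|=\theta\|z_k\|$ grow exponentially.*

**Remark 3.3.**

- The proof shows that a quarter turn takes $O(1/\theta)$ steps, so the ADMM steps remove only $O(\theta)$ from $\log H$. In the same time the rule moves the penalty across a fixed interval, which adds a constant.
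- From any $(y_0,\psi_0)$, one iteration produces a pair of the form required in Lemma 2.1. So every balancing run diverges unless its first iterate $(y_1,\psi_1)$ is exactly the solution.

### 3.2 Vanishing factors

Letting the factors tend to one does not by itself repair the rule.

**Proposition 3.4.** *Let $\mu>1$ and $0<\gamma_{\min}<\gamma_{\max}<\infty$. There exist a smooth convex-concave $K$ on $\mathbb R\times\mathbb R$ with a unique saddle point, and a constant $C_0$, such that the following holds. If $\tau_k\ge1+C_0/k$ for all $k$, $\gamma_1\in[\gamma_{\min},\gamma_{\max}]$, and $\|z_0\|$ is large enough, then ADMM with rule (2) on $(\mathrm P_K)$ satisfies $\|z_k\|\to\infty$.*

## 4 A logarithmic safeguard for ADMM

The following scheme can be combined with any rule for proposing penalties.

> **Algorithm 1: ADMM with a logarithmic safeguard**
>
> **Initial:** Choose $0<\gamma_{\min}\le\gamma_1\le\gamma_{\max}<\infty$, $C\ge0$ and $(y_0,\psi_0)$.
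>
> **Repeat** for $k\ge1$:
> - Perform step (1).
> - Obtain a proposal $\hat\gamma\in[\gamma_{\min},\gamma_{\max}]$, for example from (2).
> - If $\mathrm{Var}_k+|\log(\hat\gamma/\gamma_k)|\le C+\log(k+1)$, set $\gamma_{k+1}=\hat\gamma$. Otherwise set $\gamma_{k+1}=\gamma_k$.
>
> **Until** the residuals are below the tolerance.

With the usual factor $2$, one further change becomes available each time the iteration count doubles.

### 4.1 Convergence

**Theorem 4.1.** *Assume (A.1)–(A.3), and let $(\gamma_k)$ be bounded away from $0$ and $\infty$.*

*(i) The residuals satisfy $\|r_k\|^2+\|s_k\|^2=o(e^{\mathrm{Var}_k}/k)$.*

*If moreover $\mathrm{Var}_k\le\log k+O(1)$, as in Algorithm 1, then the residuals vanish and the following hold.*

*(ii) If $\mathcal S$ is bounded, then $\operatorname{dist}((x_k,y_k,\psi_k),\mathcal S)\to0$.*

*(iii) If $R$ and $J$ are piecewise linear-quadratic, then $(x_k,y_k,\psi_k)$ converges R-linearly to a point of $\mathcal S$, whether or not $\mathcal S$ is bounded.*

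**Remark 4.2.**

- Part (iii) covers linear programs, convex quadratic programs and the LASSO.
- Rule (2) with $\tau_k\le1+1/k$ has $\mathrm{Var}_k\le\log k$. Together with Proposition 3.4, this shows that $1/k$ is the critical order of $\tau_k-1$ for residual balancing with a bounded range.
- The proof of (i) is valid in Hilbert spaces, provided the iterates exist.

### 4.2 Sharpness

A *budget* is a nondecreasing sequence $V_k\ge0$. A penalty sequence *respects* it if $\mathrm{Var}_k\le V_k$ for all $k$.

**Theorem 4.3.** *Let $0<\gamma_-<\gamma_+$, and let $(V_k)$ be a budget.*

*(i) Suppose $\limsup V_k/\log k>1$. Then there exist a problem $(\mathrm P_K)$ in $\mathbb R^4$ with a unique saddle point, and penalties in $\{\gamma_-,\gamma_+\}$ respecting the budget, for which the residuals do not tend to zero. In particular the iterates do not converge.*

*(ii) Suppose only that $\sup_k(V_k-\log k)=\infty$. Then the residuals can fail to vanish, with such penalties, on the problem of intersecting two closed subspaces of a Hilbert space.*

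**Remark 4.4.** In Hilbert space, a budget therefore guarantees vanishing residuals if and only if $V_k\le\log k+O(1)$.

The example in (i) has a slow spiral and a fast spiral. The slow one, with angle about $N^{-1/2}$, keeps a residual of that size for $N$ steps while the budget accumulates. It then passes this residual to the fast spiral, where a variation of about $\log N$ amplifies it to size one. Infinitely many slow spirals are nested in a single plane.

## 5 Discussions

**Relative residuals.** The variant in [16] divides $\|r_k\|$ by $\max\{\|Ax_k\|,\|By_k\|,\|b\|\}$ and $\|s_k\|$ by $\|A^T\psi_k\|$ before balancing them. It fails on $K=\theta(\xi-1)(\lambda-1)$ for small $\theta$.

Indeed, suppose a run with $z_0\ne(1,1)$ converged to the solution. Both denominators would tend to $1$. A tail of the run would then be balancing, with $(1+\mu)/2$ and $2\bar\mu$ in place of $\mu$ and $\bar\mu$. The steps are invertible, so this tail does not start at the solution. This contradicts Theorem 3.2 applied to $z_k-(1,1)$.

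**What is not proved.**

- In finite dimension we do not decide budgets $\log k+o(\log k)$ with unbounded excess.
- For rule (2) with $\tau_k=1+C/k$, we do not find the critical constant $C$. The penalties in Theorem 4.3 are designed, and are not generated by (2).
- If $\mathcal S$ is unbounded and the problem is not piecewise linear-quadratic, Theorem 4.1 controls only the residuals.

## 6 Conclusions

The spiral trajectory that defeats inertia also defeats residual balancing, because every update of the penalty enlarges the spiral. Some safeguard is therefore necessary. It need not freeze the penalty or make its changes summable: a variation of $\log k$ is allowed, and the coefficient one cannot be increased.

# Appendix

Appendix A collects the tools. Appendix B proves the results of Section 3, Appendix C proves Theorem 4.1, and Appendix D proves Theorem 4.3.

## A Preparatory materials

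**Proof of Lemma 2.1.** The function $R$ is convex and lower semicontinuous. By definition,
$$
R(\xi,\nu)+\langle\lambda,\nu\rangle\ge K(\xi,\lambda),
$$
with equality exactly when $\nu\in\partial_\lambda K(\xi,\lambda)$. This set is nonempty, so $R$ is proper. Minimising $R(\xi,\nu)+\langle\lambda,\nu\rangle-\langle p,\xi\rangle$ first over $\nu$ gives
$$
(p,-\lambda)\in\partial R(\xi,\nu)\iff p\in\partial_\xi K(\xi,\lambda)\ \text{ and }\ \nu\in\partial_\lambda K(\xi,\lambda).
$$

Write $x_k=(\xi_k,\nu_k)$ and put $\lambda_k=\lambda_{k-1}+\gamma_k\nu_k$. The optimality condition for $x_k$ is $(\gamma_k(\xi_{k-1}-\xi_k),-\lambda_k)\in\partial R(x_k)$, which is (3). The other two updates give $y_k=(\xi_k,0)$ and $\psi_k=(0,\lambda_k)$. The formulas for the residuals follow, and the same equivalence describes $\mathcal S$. ∎

**Fact A.1** ([12]). The point $z_k$ in (3) is the unique saddle point of
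$$
K(\xi,\lambda)+\tfrac{\gamma_k}2\|\xi-\xi_{k-1}\|^2-\tfrac1{2\gamma_k}\|\lambda-\lambda_{k-1}\|^2.\tag{6}
$$
The map $z_{k-1}\mapsto z_k$ is a proximal point step, nonexpansive for the norm $E(\gamma_k,\cdot)^{1/2}$. Its fixed points are the saddle points of $K$, which form a closed convex set. If this set is nonempty and the penalty is constant, the iterates converge to one of its points, with nonincreasing step lengths in that norm.

**Lemma A.2 (Stability).** *Let $K_j\to K$ locally uniformly, where all these functions are finite, convex-concave, and have a saddle point in one bounded set. For a fixed start and fixed penalties, each iterate of (3) for $K_j$ converges to the corresponding iterate for $K$.*

*Proof.* Use induction on $k$. By nonexpansiveness, the $k$-th iterates are bounded in $j$. The functions (6) converge locally uniformly, so every cluster point is the unique saddle point of their limit. ∎

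Now fix $0<\gamma_-<\gamma_+$ and put $\delta=\log(\gamma_+/\gamma_-)$. The *pumping policy* for a planar sequence $(z_k)$ starts from either value. It changes the penalty only when $z_k$ has just entered a new quadrant. It then sets $\gamma_{k+1}=\gamma_+$ in the first and third quadrants, and $\gamma_{k+1}=\gamma_-$ in the other two.

**Lemma A.3 (Pumping).** *There are $C_1,\eta_0>0$, depending only on $\gamma_\pm$ and with $C_1\eta_0<\delta$, such that the following holds. Let $0<\theta\le\eta\le\eta_0$ and $z_0\ne0$, and apply the pumping policy to*
$$
\xi_k=\xi_{k-1}-\theta(\lambda_k+f_k)/\gamma_k,\qquad\lambda_k=\lambda_{k-1}+\theta\gamma_k\xi_k .
$$
*As long as $|f_k|\le\eta\|z_{k-1}\|$, each quadrant is left within $4/\theta$ steps, $\|z_k\|\le\frac32\|z_{k-1}\|$, and*
$$
\log\|z_k\|^2\ge\log\|z_0\|^2+m_k(\delta-C_1\eta)-C_1,\tag{7}
$$
*where $m_k$ is the number of quadrant changes up to time $k$.*

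*Proof.* As in (5),
$$
(1-i\theta)\zeta(\gamma_k,z_k)=\zeta(\gamma_k,z_{k-1})-\theta f_k/\sqrt{\gamma_k}.
$$
So a step multiplies $\zeta$ by $\exp(i\theta+O(\theta\eta))$. For small $\eta_0$, the argument advances by between $\theta/2$ and $2\theta$. This gives the first two claims. It also shows that the steps within one quadrant change $\log E$ by $O(\eta)$ in total.

On entry into the first or third quadrant, $\gamma\xi^2=(1-O(\theta^2))E$. The switch from $\gamma_-$ to $\gamma_+$ therefore multiplies $E$ by at least $e^\delta(1-O(\theta^2))$. The other two quadrants are treated in the same way, using $\lambda^2/\gamma$. Every entry except possibly the first causes a switch. Since $E$ is comparable to $\|z\|^2$, (7) follows. ∎

**Lemma A.4 (Flattening).** *For $a>0$ let*
$$
P_a(\xi,\lambda)=\min_{|t|\le a}\{(\xi-t)\lambda+a|\xi-t|\}.
$$
*Then $P_a$ is convex-concave, vanishes on $[-a,a]^2$, and converges locally uniformly to $\xi\lambda$ as $a\to0$. Moreover, $P_a>0$ if $|\lambda|<a<|\xi|$, and $P_a<0$ if $|\xi|<a<|\lambda|$.*

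*Proof.* The expression in braces is jointly convex in $(\xi,t)$ and affine in $\lambda$, so $P_a$ is convex-concave. The expression differs from $\xi\lambda$ by at most $a(|\xi|+|\lambda|+a)$, which gives the convergence. It is at least $(a-|\lambda|)|\xi-t|$ and vanishes at $t=\xi$, which gives the zero and positive values. For the negative values, move $t$ slightly from $\xi$ in the direction of $\operatorname{sign}\lambda$. ∎

## B The failure of residual balancing

### B.1 Proof of Theorem 3.2

Fix $\gamma_{\min}<\gamma_a<\gamma_b<\gamma_{\max}$. Constants depend only on these numbers and on those of Definition 3.1, and $\theta$ is small.

Let $\phi_k=\arg\zeta(\gamma_k,z_k)$ and $t_k=\lambda_k/\xi_k$, so that $\tan\phi_k=t_k/\gamma_k$. By (5), a step adds $\alpha$ to the angle. A change of penalty preserves the quadrant and multiplies the tangent by $\gamma_k/\gamma_{k+1}$.

The substitution $(\xi,\lambda,\gamma)\mapsto(\lambda,-\xi,1/\gamma)$ preserves (4), exchanges the residual norms, and turns the plane by a right angle. It maps balancing runs to balancing runs with reciprocal bounds. It therefore suffices to analyse the first quadrant.

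**1. After entry, the penalty rises to $\gamma_b$.** Suppose the run enters the first quadrant at time $n$, so $0\le\phi_n<\alpha$. Let $n'\ge n$ be the first time with $\gamma_{n'}\ge\gamma_b$. Put $q=2/(1+\tau)\in(1/\tau,1)$ and $M=T/(1-q)$. For small $\theta$,
$$
\gamma_b\tan(M\alpha)<1/\bar\mu,\qquad\arctan(\tau^{-1}\tan\phi)\le q\phi\quad\text{for }0\le\phi\le M\alpha .
$$

We claim that $\phi_k\le M\alpha$ for $n\le k<n'$. While this bound holds, $t_k<1/\bar\mu$. So the penalty is not decreased, and its changes do not increase the angle. At each multiple of $T$, either the next penalty is at least $\gamma_b$, or the penalty grows by a factor of at least $\tau$ and the angle is multiplied by at most $q$.

The angle is at most $T\alpha$ up to the first multiple of $T$. From one multiple to the next it stays below $qM\alpha+T\alpha=M\alpha$. This proves the claim. It follows that $n'$ is finite, $z_{n'}$ is still in the first quadrant, and
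$$
n'-n\le T\Big(2+\frac{(\log(\gamma_b/\gamma_n))_+}{\log\tau}\Big).\tag{8}
$$

**2. The quadrant is then left within $O(1/\theta)$ steps.** Inside the quadrant, $\tan(\phi+\alpha)\ge\tan\phi+\theta$, so $t_{k+1}\ge t_k+\theta\gamma_{k+1}$. The penalty cannot decrease while $t_k\le\mu$. Hence, within $\mu/(\theta\gamma_b)+1$ steps after $n'$, the run has left the quadrant or has $t_k>\mu$.

From then on the penalty cannot increase within the quadrant, so the angle advances by at least $\alpha$ per step. The quadrant is therefore left within $L=O(1/\theta)$ steps after $n'$. The same argument with $\gamma_1$ in place of $\gamma_b$ shows that the initial quadrant is left in finite time.

**3. Every quarter turn takes $O(1/\theta)$ steps.** By Steps 1 and 2 and the symmetry, the run enters new quadrants at times $n_1<n_2<\cdots$. After enlarging $L$, there are times $n_i'$ with
$$
n_i\le n_i'<n_{i+1}\le n_i'+L .
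$$
Here $n_i'$ is the first time from $n_i$ on with $\gamma\ge\gamma_b$ in the first and third quadrants, and with $\gamma\le\gamma_a$ in the other two.

Let $i\ge3$ correspond to the first or third quadrant. A step changes the penalty by a factor of at most $\bar\tau$. Starting from $\gamma_{n'_{i-2}}\ge\gamma_b$, we obtain in turn
$$
\gamma_{n_{i-1}}\ge\gamma_b\bar\tau^{-L},\qquad
\gamma_{n'_{i-1}}\ge\min\{\gamma_{n_{i-1}},\gamma_a/\bar\tau\}\ge\gamma_a\bar\tau^{-L},\qquad
\gamma_{n_i}\ge\gamma_a\bar\tau^{-2L}.
$$
By (8), $n_i'-n_i=O(1/\theta)$. With the symmetric estimate, $n_{i+1}-n_i=O(1/\theta)$ for all $i\ge3$.

**4. Growth.** Between $n_i'$ and $n_{i+1}'$, the quantity $\omega(\gamma_k)$ varies by at least $\omega(\gamma_b)-\omega(\gamma_a)>0$. Lemma 2.2 applies to every change of penalty, and each ADMM step lowers $\log H$ by $\log(1+\theta^2)\le\theta^2$. Hence
$$
\log H(\gamma_k,z_k)\ge(c'\theta-\theta^2)k-C',
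$$
where $c'>0$ is independent of $\theta$ and of the run, and $C'$ is independent of $k$. Since $H\le\|z\|^2$, the theorem follows with $c=c'/4$ and $\bar\theta\le c'/2$. ∎

### B.2 Proof of Proposition 3.4

**1. The function.** For $0<\epsilon\le1/8$ let
$$
K=\epsilon\,w\,g,\qquad w=(1+\|z\|^2)^{-\epsilon/2},\qquad g=\xi\lambda+4\epsilon(\xi^2-\lambda^2).
$$
We have $|g|\le\|z\|^2$ and $|\partial_\xi g|\le2\|z\|$, as well as
$$
|\partial_\xi w|\le\frac{\epsilon w\|z\|}{1+\|z\|^2},\qquad|\partial^2_\xi w|\le\frac{2\epsilon w}{1+\|z\|^2}.
$$
Thus $\partial_\xi^2(wg)\ge(8-4-2)\epsilon w>0$, and likewise $\partial_\lambda^2(wg)<0$. So $K$ is strictly convex-concave, and $0$ is its only saddle point.

**2. One step.** Below, $c,C>0$ and all implied constants depend only on $\mu,\gamma_{\min},\gamma_{\max}$. Put $\theta_k=\epsilon w(z_k)\le\epsilon$. Then
$$
\nabla K(z_k)=\theta_k\big[(\lambda_k,\xi_k)+O(\epsilon\|z_k\|)\big],\qquad
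z_k-z_{k-1}=\theta_k\big[(-\lambda_k/\gamma_k,\ \gamma_k\xi_k)+O(\epsilon\|z_k\|)\big].
$$
For small $\epsilon$ this has three consequences.

- (a) The polar angle of $z$ advances by between $c\theta_k$ and $C\theta_k$, and $\log\|z\|$ changes by at most $C\theta_k$.
- (b) The step lowers $\log H(\gamma_k,\cdot)$ by at most $C\epsilon\theta_k$.
- (c) Rule (2) calls for an increase whenever $|\xi_k|>2\mu|\lambda_k|$, and only when $|\xi_k|>\frac{1+\mu}2|\lambda_k|$. The symmetric statement holds for a decrease.

**3. One turn.** Starting at $k=1$, divide the run into full turns of the polar angle. Let $H_i$ be the value of $H(\gamma_k,z_k)$ at the start of turn $i$. Take $\|z_0\|$ so large that $H_1\ge1$.

By (a), $\sum\theta_k\le C$ over a turn, and $\|z\|$ varies by a bounded factor. If $H_i\ge1$, then $\theta_k$ is comparable to $\epsilon H_i^{-\epsilon/2}$ throughout turn $i$. So this turn lasts at most $CH_i^{\epsilon/2}/\epsilon$ steps. By (c), it contains a block of at least $cH_i^{\epsilon/2}/\epsilon$ consecutive calls for an increase, and a similar block for a decrease.

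Call a turn *complete* if the penalty reaches both bounds during it. For a complete turn, Lemma 2.2 and (b) give
$$
\log H_{i+1}\ge\log H_i+c-C\epsilon .
$$
Fix $\epsilon$ so small that $c-C\epsilon>0$.

**4. Induction.** Suppose all turns before turn $i$ are complete. Then $H_1,\dots,H_i$ grow at least geometrically. Summing the durations, every index in turn $i$ satisfies $k\le C_\epsilon H_i^{\epsilon/2}$, with $C_\epsilon$ independent of $i$ and $C_0$. Over each of the two blocks,
$$
\prod\tau_k\ge1+\sum\frac{C_0}{k}\ge1+\frac{cC_0}{\epsilon C_\epsilon}.
$$
Choose $C_0$ so that this is at least $\gamma_{\max}/\gamma_{\min}$. Then turn $i$ is complete. Hence $H_i\to\infty$, and so $\|z_k\|\to\infty$. ∎

## C Convergence under the logarithmic safeguard

**Proof of Theorem 4.1.** Put
$$
u_k=By_k,\qquad d_k=\gamma_k(u_k-u_{k-1}),\qquad\eta_k=|\log(\gamma_k/\gamma_{k-1})|,\qquad\Pi_k=e^{\mathrm{Var}_k}.
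$$
Then $s_k=A^Td_k$, $\psi_k-\psi_{k-1}=\gamma_kr_k$ and $Ax_k=b-u_k+r_k$. For $k\ge1$, the optimality conditions of (1) are
$$
-A^T(\psi_k-d_k)\in\partial R(x_k),\qquad-B^T\psi_k\in\partial J(y_k).\tag{9}
$$
For $(x^\star,y^\star,\psi^\star)\in\mathcal S$ and $u^\star=By^\star$, define
$$
Q_k=\gamma_k\|u_k-u^\star\|^2+\|\psi_k-\psi^\star\|^2/\gamma_k,\qquad D_k=\gamma_k\|r_k\|^2+\|d_k\|^2/\gamma_k .
$$
Let $k\ge2$. Monotonicity of $\partial J$ at $y_k$ and $y_{k-1}$ gives $\langle r_k,d_k\rangle\le0$.

**1. Distance to a saddle point.** Write $\hat u=u_k-u^\star$ and $\hat\psi=\psi_k-\psi^\star$. Monotonicity of $\partial R$ and $\partial J$ gives $\langle\hat\psi-d_k,r_k-\hat u\rangle\le0$ and $\langle\hat\psi,\hat u\rangle\le0$. Therefore $\langle\hat\psi,r_k\rangle+\langle\hat u,d_k\rangle\le0$. Expanding the squares,
$$
Q_k+D_k\le\gamma_k\|u_{k-1}-u^\star\|^2+\|\psi_{k-1}-\psi^\star\|^2/\gamma_k\le e^{\eta_k}Q_{k-1}.\tag{10}
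$$

**2. Consecutive residuals.** Put
$$
f=\sqrt{\gamma_k}\,r_k-d_k/\sqrt{\gamma_k},\qquad p=\sqrt{\gamma_k}\,r_{k-1},\qquad q=d_{k-1}/\sqrt{\gamma_k}.
$$
Monotonicity of $\partial R$ at $x_k$ and $x_{k-1}$ reads $\langle f+q,f-p\rangle\le0$. Hence
$$
\|f\|^2\le\langle f,p-q\rangle+\langle p,q\rangle\le\tfrac12\|f\|^2+\tfrac12(\|p\|^2+\|q\|^2).
$$
Since $\|f\|^2=D_k-2\langle r_k,d_k\rangle\ge D_k$, we obtain
$$
D_k\le\|p\|^2+\|q\|^2\le e^{\eta_k}D_{k-1}.\tag{11}
$$
By (10), the sequence $D_k/\Pi_k$ is summable. By (11), it is nonincreasing. It is therefore $o(1/k)$, which proves (i).

**3. Bounded solution set.** The operator
$$
\mathcal T(x,y,\psi)=(\partial R(x)+A^T\psi)\times(\partial J(y)+B^T\psi)\times\{b-Ax-By\}
$$
is maximal monotone, and $\mathcal T^{-1}(0)=\mathcal S$. Let $w_k=(x_k,y_k,\psi_k)$. By (9), $e_k=(s_k,0,-r_k)$ belongs to $\mathcal T(w_k)$. In this step we use only that $e_k\to0$.

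Suppose that, along a subsequence, $\|w_k\|\to\infty$ and $w_k/\|w_k\|\to h$. For any $e\in\mathcal T(w)$, divide $\langle e_k-e,w_k-w\rangle\ge0$ by $\|w_k\|$ to obtain $\langle e,h\rangle\le0$. Then for $w^\star\in\mathcal S$ and $t\ge0$,
$$
\langle-e,\,w^\star+th-w\rangle\ge0 .
$$
By maximality, $w^\star+th\in\mathcal S$ for all $t\ge0$, which is impossible if $\mathcal S$ is bounded. So $(w_k)$ is bounded. Its cluster points lie in $\mathcal S$ because the graph of $\mathcal T$ is closed. This proves (ii).

**4. Piecewise linear-quadratic problems.** Here the graph of $\mathcal T$ is a finite union of polyhedra [13, Proposition 12.30]. By Robinson's theorem [11], there is $\kappa_0$ such that $\operatorname{dist}(w,\mathcal S)\le\kappa_0\|e\|$ whenever $e\in\mathcal T(w)$ and $\|e\|$ is small enough.

Let $\bar Q_k$ be the infimum of $Q_k$ over $\mathcal S$. Since $e_k\to0$, there is $\kappa>0$ with $\bar Q_k\le\kappa D_k$ for all large $k$. Then (10) gives
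$$
(1+1/\kappa)\bar Q_k\le\bar Q_k+D_k\le e^{\eta_k}\bar Q_{k-1}.
$$
As $\Pi_k=O(k)$, it follows that $D_k=O(k(1+1/\kappa)^{-k})$. Thus $u_k$, $\psi_k$ and $Ax_k$ converge R-linearly. By (A.2), so does $w_k$, and its limit lies in $\mathcal S$. ∎

## D Sharpness of the logarithmic safeguard

### D.1 One stage of the construction

Assume $V_N\ge C\log N$ for infinitely many $N$, where $C>1$. With the constants of Lemma A.3, fix $\beta\in(0,1)$ and $\eta\in(0,\eta_0]$ such that
$$
\frac{\delta}{\beta(\delta-C_1\eta)}<C.\tag{12}
$$
We also take $\eta$ small in terms of $\gamma_\pm$, as required in Step 4 below.

We use a slow plane $z=(\xi,\lambda)$ and a fast plane $z'=(\xi',\lambda')$. The primal variables are $(\xi,\xi')$, and all runs start from one fixed point. Call $K$ *admissible* with open square $U\subset\mathbb R^2$ if
$$
K=\eta\,\xi'\lambda'+G(\xi,\xi',\lambda),
$$
where $G$ is finite and convex-concave, and vanishes on the *flat region* $\{z\in U,\ |\xi'|<2\}$. Every point of $U\times\{0\}$ is then a saddle point.

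Call a penalty sequence *admissible* if it takes values in $\{\gamma_-,\gamma_+\}$, respects the budget, and is eventually equal to $\gamma_+$.

**Lemma D.1.** *Let $K$ be admissible with square $U$, let $(\gamma_k)$ be admissible, and let $n\ge1$. There is a function*
$$
K^+=K+\theta P_a(z-c)+\theta\varepsilon(\xi-c_1-\ell-\kappa\xi')_+,
$$
*with $c=(c_1,c_2)$ and positive $\theta,a,\varepsilon,\ell,\kappa$, which has the following properties.*

- *$K^+$ is as close to $K$ as we wish for locally uniform convergence, and $a$ is as small as we wish.*
- *The square $U^+=c+(-a,a)^2$ has closure in $U$. Both new terms vanish on $\{z\in U^+,\ |\xi'|<2\}$, so $K^+$ is admissible with square $U^+$.*
- *For some admissible penalty sequence that agrees with $(\gamma_k)$ up to time $n$, the run for $K^+$ has $\|z_k'\|>1$ for some $k>n$.*

*Proof.* Increase $n$ so that $\gamma_k=\gamma_+$ for $k\ge n$.

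**1. Parameters.** By Fact A.1, the run for $K$ converges. Choose $c\in U$ outside the closure of its slow components, which is countable. Translate the slow plane so that $c=0$. Choose $\rho>0$ such that $E(\gamma_+,z_k)>4\rho^2$ along this run, and
$$
\{z:E(\gamma_+,z)\le4e^{2\delta}\rho^2\}\subset U .
$$
Set
$$
\ell=e^{\delta/2}\rho/\sqrt{\gamma_+},\qquad\kappa=\ell/4,\qquad\lambda_*=\rho\sqrt{\gamma_+(1-e^{-\delta})}.
$$
The constant $\varepsilon$ is fixed in Step 4, independently of $\theta$.

Let $\theta=N^{-1/(2\beta)}$, where $N\to\infty$ through integers with $V_N\ge C\log N$. Asymptotic notation refers to this limit. Note that $N\theta^2\to0$. We first study
$$
K_\theta=K+\theta\xi\lambda+\theta\varepsilon h_+,\qquad h=\xi-\ell-\kappa\xi'.
$$
In the flat region of $K$, iteration (3) for $K_\theta$ reads
$$
\begin{aligned}
\xi_k&=\xi_{k-1}-\theta(\lambda_k+\varepsilon\sigma_k)/\gamma_k,&\lambda_k&=\lambda_{k-1}+\theta\gamma_k\xi_k,\\
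\xi_k'&=\xi_{k-1}'-(\eta\lambda_k'-\theta\varepsilon\kappa\sigma_k)/\gamma_k,&\lambda_k'&=\lambda_{k-1}'+\eta\gamma_k\xi_k'.
\end{aligned}\tag{13}
$$
Here $\sigma_k\in[0,1]$, with $\sigma_k=0$ if $h_k<0$ and $\sigma_k=1$ if $h_k>0$.

**2. Capture by the slow spiral.** Near the origin, $K_\theta=\theta\xi\lambda+\eta\xi'\lambda'$. So the origin is an isolated saddle point, and by convexity the only one. The run for $K_\theta$ with the given penalties converges to it. Let $k_0$ be the first time with $E(\gamma_+,z_{k_0})\le\rho^2$. By Lemma A.2, $k_0\to\infty$.

For any fixed $j>n$, the step length at time $k_0$ is eventually at most the step length at time $j$. The latter converges to the step length at time $j$ for $K$, which is small when $j$ is large. So the step at time $k_0$ has length $o(1)$, and
$$
E(\gamma_+,z_{k_0})=\rho^2+o(1).
$$
The equation for $\lambda'$ in (13) holds everywhere, and gives $\xi'_{k_0}=o(1)$. The iterate is therefore in the flat region, and the equation for $\xi'$ gives $\lambda'_{k_0}=o(1)$.

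From now on we follow (13) and check that its solution stays in the flat region. By uniqueness of the steps, it is then the run for $K_\theta$.

**3. Waiting.** Keep the penalty $\gamma_+$ for $N$ further steps, and then until $z$ next enters the fourth quadrant. During this time $h_k<0$, because $\xi_k\le\rho/\sqrt{\gamma_+}<\ell$ and $\xi_k'=o(1)$. Both planes follow free spirals of the form (5). At the end, $E(\gamma_+,z)=\rho^2+o(1)$ and
$$
\|z'\|=O\big((1+\eta^2)^{-N/2}\big)=o(\theta).
$$

Now switch to $\gamma_-$. While $h_k<0$, the angle $\phi$ of $\zeta(\gamma_-,z)$ increases from $-\pi/2+o(1)$ in steps of $\arctan\theta$, and
$$
\xi=\frac{e^\delta\rho}{\sqrt{\gamma_+}}\cos\phi+o(1),\qquad\lambda=\rho\sqrt{\gamma_+}\sin\phi+o(1).
$$
There is thus a first time $k_1$ after the switch with $h_{k_1}\ge0$. It occurs at $\cos\phi=e^{-\delta/2}+o(1)$, so
$$
\lambda_{k_1}=-\lambda_*+o(1),\qquad z'_{k_1-1}=o(\theta).
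$$

**4. Exciting the fast spiral.** Put $\Lambda=\theta\varepsilon\kappa/\eta$ and $\tilde z=(\xi',\lambda'-\Lambda)$. By (13), $\tilde z$ follows the recursion of Lemma A.3, with $\eta$ in place of $\theta$ and with
$$
f_k=\Lambda(1-\sigma_k)\in[0,\Lambda].
$$
One step of (13) gives $\|z'_{k_1}\|\le C_2\eta\Lambda+o(\theta)$, where $C_2$ depends only on $\gamma_\pm$. We take $\eta\le1/(4C_2)$ from the outset. Then $\|z'_{k_1}\|\le\Lambda/2$ and $\|\tilde z_{k_1}\|\ge\Lambda/2$.

Fix an integer $L$ such that
$$
(\eta L/4-1)(\delta-C_1\eta)-C_1\ge\log(4/\eta^2).\tag{14}
$$
Consider the next $L$ steps, with arbitrary penalties in $\{\gamma_-,\gamma_+\}$. The fast recursion is linear, with initial value and forcing of size at most $\Lambda$. Hence $|\xi_k'-\xi'_{k-1}|\le C_L\Lambda$, where $C_L$ depends only on $L,\eta,\gamma_\pm$. Also $\lambda_k=-\lambda_*+o(1)$. Therefore
$$
h_k-h_{k-1}\ge\theta\Big(\frac{\lambda_*}{\gamma_+}-o(1)-\frac{\varepsilon}{\gamma_-}-\frac{C_L\varepsilon\kappa^2}{\eta}\Big).
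$$
Fix $\varepsilon$ so small that this is positive for large $N$. Then $h_k>0$, $\sigma_k=1$ and $f_k=0$ for $k_1<k\le k_1+L$.

**5. Pumping.** From time $k_1$, apply the pumping policy to $\tilde z$. The forcing vanishes for the first $L$ steps. By (7), (14) and induction,
$$
\|\tilde z_k\|\ge\Lambda/\eta\quad\text{for }k\ge k_1+L,
$$
so the hypothesis $|f_k|\le\eta\|\tilde z_{k-1}\|$ continues to hold. Stop at the first time with $\|z_k'\|>1$, and use the penalty $\gamma_+$ from then on.

By (7), the number $m$ of quadrant changes satisfies
$$
m(\delta-C_1\eta)\le2\log(1/\theta)+O(1)=\beta^{-1}\log N+O(1).
$$
The pumping thus lasts $O(\log N)$ steps, during which $z$ moves by $O(\theta\log N)=o(1)$. Up to the stopping time, $E(\gamma_+,z)\le e^{2\delta}\rho^2+o(1)$ and $\|z'\|\le3/2+o(1)$. So the run stays in the flat region.

All new switches occur after time $N$. By (12), the total variation of the new penalty sequence is at most
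$$
m\delta+O(1)\le C\log N\le V_N
$$
for large $N$. The new sequence is therefore admissible.

**6. Flattening.** Fix such an $N$, so large that $K_\theta$ is as close to $K$ as required. Replace $\theta\xi\lambda$ by $\theta P_a(z)$. By Lemmas A.2 and A.4, the strict inequality $\|z_k'\|>1$ persists for small $a$. If also $a<\ell/2$, both new terms vanish for $z\in(-a,a)^2$ and $|\xi'|<2$. ∎

### D.2 Proof of Theorem 4.3(i)

**1. Passing to the limit.** Start with $K_0=\eta\xi'\lambda'$, the square $U_0=(-1,1)^2$, and the constant penalty $\gamma_+$. Apply Lemma D.1 repeatedly. This gives functions $K_j$, nested squares $U_j$ shrinking to a point $z^\circ=(\xi^\circ,\lambda^\circ)\in\bigcap_jU_j$, and times $n_1<n_2<\cdots$ with $\|z'_{n_j}\|>1$ for $K_j$. At stage $j+1$ we leave the penalties up to time $n_j$ unchanged. The limiting penalty sequence respects the budget.

By Lemma A.2, the condition $\|z'_{n_j}\|>1$ is open for locally uniform convergence, among finite convex-concave functions with a saddle point in $U_0\times\{0\}$. This topology is given by a complete metric on continuous functions. We may therefore take the successive changes so small that $K_j$ converges to a finite convex-concave function $K_\infty$ lying within the required distance of every $K_j$.

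The point $w^\circ=(z^\circ,0)$ is a saddle point of every $K_j$, and hence of $K_\infty$. Thus the run for $K_\infty$ satisfies $\|z'_{n_j}\|>1$ for all $j$.

**2. Uniqueness of the saddle point.** Each added term vanishes near $w^\circ$. So it is nonnegative when the dual variables are fixed at those of $w^\circ$, and nonpositive when the primal variables are so fixed.

Let $w=(z,z')$ be any saddle point. Then $K_\infty$ takes the saddle value $0$ at both points that combine the primal part of one of $w,w^\circ$ with the dual part of the other. Hence every term $P_{a_j}$, centred on its square, vanishes at $(\xi,\lambda^\circ)$ and at $(\xi^\circ,\lambda)$. By Lemma A.4, $z\in\overline{U_j}$ for all $j$, so $z=z^\circ$.

The segment from $w^\circ$ to $w$ consists of saddle points. On $\{z=z^\circ,\ |\xi'|<2\}$ we have $K_\infty=\eta\xi'\lambda'$, whose only critical point is $z'=0$. Therefore $w=w^\circ$.

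**3. Conclusion.** If the residuals tended to zero, Step 3 of Appendix C would give $z_k'\to0$. This contradicts $\|z'_{n_j}\|>1$. ∎

### D.3 Proof of Theorem 4.3(ii)

In $\ell^2\times\ell^2$, take $A=-B=\mathrm{Id}$ and $b=0$. Let $R$ and $J$ be the indicator functions of the closed subspaces
$$
\{(\xi,\nu):\nu_j=\theta_j\xi_j\text{ for all }j\}\qquad\text{and}\qquad\ell^2\times\{0\}.
$$
ADMM splits into independent copies $z^{(j)}$ of (4), with parameters $\theta_j$. Start from $z_0^{(j)}=(2^{-j},0)$ and $\gamma_1=\gamma_+$. We choose the $\theta_j$ and the penalties in stages.

At stage $j$, the earlier stages have used a finite variation and ended at $\gamma_+$. Keep this value up to a large time $N$, and put $\theta_j=N^{-1/2}$. Since $(1+\theta_j^2)^{-N}\ge e^{-1}$, we have $\|z_N^{(j)}\|\ge c_j>0$, with $c_j$ independent of $N$.

Now apply the pumping policy to $z^{(j)}$ until $\theta_j\|z_k^{(j)}\|\ge1$, and then return to $\gamma_+$. Use Lemma A.3 with $\eta=\theta_j$ and no forcing. Since $\theta_j\log N\to0$ as $N\to\infty$, the total variation used so far is at most $\log N+C_j$, with $C_j$ independent of $N$.

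By hypothesis, $N$ can be chosen arbitrarily large with $V_N\ge\log N+C_j$. The budget is then respected. At the end of every stage,
$$
\|r_k\|^2+\|s_k\|^2\ge\theta_j^2\|z_k^{(j)}\|^2\ge1,
$$
so the residuals do not tend to zero. ∎
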